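\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\setlist[enumerate]{leftmargin=*,label=\rm{(\roman*)}}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Dc}{\mathscr D}
\newcommand{\Mc}{\mathscr M}
\newcommand{\Nc}{\mathscr N}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Hh}{\widehat H}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
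\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\qd}{qd}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Bounded Hopf algebras]{Co-Frobenius Hopf algebras with simple comodules of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} 16T05; 16P90; 18M20.}

\begin{abstract}
We attach a group to every co-Frobenius Hopf algebra whose simple comodules have bounded dimension.
An affine Hopf algebra of this kind has the same growth as its group. Consequently, if its
Gelfand--Kirillov dimension is finite, then this dimension is an integer and the algebra is Noetherian.
In characteristic $0$, we prove that a cosemisimple Hopf algebra has simple comodules of bounded dimension
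exactly when its tensor category of comodules is Morita equivalent to a group-graded extension of a fusion category.
The size of this fusion category is controlled by the bound alone. This extends the Isaacs--Passman theorem
on groups with bounded character degrees to all semisimple Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let us say that a Hopf algebra $H$ is \emph{bounded} if it is a direct sum of right coideals of bounded dimension.
Equivalently, $H$ is co-Frobenius and there is $d\in\N$ such that all its simple comodules have dimension $\le d$.
This is a condition on the coalgebra alone. It holds for finite-dimensional Hopf algebras, for group algebras, and for
the bosonization of a finite-dimensional Nichols algebra by any group.

\medbreak
Andruskiewitsch, Natale and Torrecillas \cite{ANT} constructed a large family of bounded Hopf algebras, as
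finite-by-cocommutative extensions
$\mathfrak a\hookrightarrow \mathcal H(\varGamma)\twoheadrightarrow \ku\varGamma$
with $\varGamma$ a linear group. They showed that $\varGamma$ governs the Gelfand--Kirillov dimension and the
Noetherianity of $\mathcal H(\varGamma)$, by means of a strong $\varGamma$-grading that comes with the construction.
Two general questions lie behind such results, see the survey \cite{A}. Is the Gelfand--Kirillov dimension of a Hopf algebra
an integer when it is finite \cite{Zh}? Is an affine Hopf algebra of finite Gelfand--Kirillov dimension Noetherian \cite{BG}?
See \cite{CWW} and \cite{AHV} for work on the cosemisimple and on the pointed case.

\medbreak
There is also a classical background. Isaacs and Passman \cite{IP} proved that a finite group whose complex irreducible
characters have degree $\le d$ has an abelian subgroup whose index is bounded in terms of $d$. Moore \cite{Mo} showed that a
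compact group with irreducible representations of bounded degree is abelian-by-finite. Both are theorems on commutative
bounded Hopf algebras. For noncommutative ones, the closest results that we know are those of Bichon and Natale \cite{BN}
on the cosemisimple case with $d=2$, and the theorem of Krajczok and So\l tan \cite{KS} that a compact quantum group with
representations of bounded degree is of Kac type.

\medbreak
We prove here that boundedness by itself produces a group. No grading, extension or supply of group-like elements is assumed.
The base field $\ku$ is algebraically closed, of any characteristic unless otherwise stated.

\begin{theorem}\label{thm:main}
Let $H$ be an affine bounded Hopf algebra. There is a finitely generated group $\varGamma$ with the following properties.
\begin{enumerate}
\item $H$ and $\varGamma$ have the same growth. In particular $\GK H=\GK\ku\varGamma$.

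\medbreak
\item $\GK H<\infty$ if and only if $\varGamma$ is nilpotent-by-finite.

\medbreak
\item If $\varGamma$ is polycyclic-by-finite, then $H$ is Noetherian.
\end{enumerate}
Therefore, if $\GK H<\infty$, then $\GK H$ is an integer and $H$ is Noetherian.
\end{theorem}

The group comes from a structure result, Theorem \ref{thm:orbits}. After extending scalars, $H$ has a module coalgebra,
free of rank $\le d^2$, whose semilinear automorphisms have finitely many orbits on the simple subcoalgebras.
For a pointed Hopf algebra, one can take $H$ itself with the right translations by group-likes.

\medbreak
In the cosemisimple case we obtain a converse to the construction in \cite{ANT}: up to Morita equivalence,
bounded means finite-by-cocommutative. Let $\Cc$ be the tensor category of finite-dimensional $H$-comodules.
Call a finite-dimensional $H$-comodule algebra $A\ne0$ \emph{admissible} if it is semisimple as an algebra and
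its only costable right ideals are $0$ and $A$. The category ${}_A\Cc_A$ of $A$-bimodules in $\Cc$ is then a
tensor category Morita equivalent to $\Cc$.

\begin{theorem}\label{thm:coss}
Assume that $\operatorname{char}\ku=0$ and that $H$ is cosemisimple. The following are equivalent:
\begin{enumerate}[label=\rm{(\alph*)}]
\item $H$ is bounded.

\medbreak
\item There are an admissible $A$ and a group $\varGamma$ such that $\Dc={}_A\Cc_A$ is semisimple and has a faithful
grading $\Dc=\bigoplus_{\gamma\in\varGamma}\Dc_\gamma$ whose trivial component $\Dc_e$ is a fusion category.
\end{enumerate}
Moreover, there is a function $r:\N\to\N$ with the following property. If the simple $H$-comodules have dimension $\le d$,
then one can take $\dim A\le d^2$ and $\Dc_e$ of Frobenius--Perron dimension $\le r(d)$.
\end{theorem}

The last assertion is already of interest in finite dimension.

\begin{coro}\label{coro:IP}
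Let $L$ be a semisimple Hopf algebra in characteristic $0$ whose simple modules have dimension $\le d$.
Then $\rep L$ is Morita equivalent, through an algebra of dimension $\le d^2$, to a $\varGamma$-graded extension of
a fusion category from a finite list that depends only on $d$, where $|\varGamma|\ge \dim L/r(d)$.
\end{coro}

For a group algebra this gives back the theorem of Isaacs and Passman, see \S\ref{subsec:groups}.
Our function $r$ is not explicit. We do not treat co-Frobenius Hopf algebras with simple comodules of unbounded dimension.

\medbreak
The central step is Theorem \ref{thm:extremal}. We choose a simple comodule $W$ such that $\End W$ has the least possible
proportion of composition factors in a large finite set, and we take for $A$ the part of $\End W$ made of those factors.
This extremal choice is modeled on the proofs by Bergman and Lenstra \cite{BL} and by Wagner \cite{W} of a theorem of
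Schlichting \cite{Sch} on almost normal subgroups. That theorem is itself used later on.
The last step towards Theorem \ref{thm:coss} adapts to infinite categories the averaging argument behind
Ocneanu rigidity \cite{ENO}.

\medbreak
Section \ref{sec:prelim} collects preliminary facts. The algebra $A$ and the group $\varGamma$ are constructed in
Section \ref{sec:group}. Theorem \ref{thm:main} is proved in Section \ref{sec:finiteness}, see Theorems \ref{thm:growth}
and \ref{thm:noeth}. Theorem \ref{thm:coss} and Corollary \ref{coro:IP} are proved in Section \ref{sec:coss}.
Examples and questions are in Section \ref{sec:examples}.

\subsection*{Notations}
Comodules are right comodules. For tensor categories we follow \cite{EGNO}; they may have infinitely many simple objects.
The set of isomorphism classes of simple objects of a category $\Mc$ is $\Irr\Mc$.
For $V\in\Cc$, $\supp V\subseteq\Irr\Cc$ is the set of its composition factors and $C_V\subseteq H$ is the coalgebra of its
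matrix coefficients. If $\Phi\subseteq\Irr\Cc$, then $|V|_\Phi$ is the sum of the dimensions of the composition factors
of $V$ that lie in $\Phi$, counted with multiplicity. Two functions $f,g$ on $\N$ have \emph{the same growth} if
$f(n)\le cg(cn)$ and $g(n)\le cf(cn)$ for some $c\in\N$ and all $n$.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section \ref{sec:finiteness}, $H$ is a co-Frobenius Hopf algebra whose simple comodules have dimension $\le d$.

\subsection{Co-Frobenius Hopf algebras}
The antipode of $H$ is bijective, and every simple comodule $S$ has a finite-dimensional injective hull $I(S)$ and a
finite-dimensional projective cover $P(S)$; see \cite{Lin,ACE}. Put $\ell=\dim I(\ku)=\dim P(\ku)$.
As $I(\ku)\ot S$ is injective and $P(\ku)\ot S$ is projective, both $I(S)$ and $P(S)$ have dimension $\le d\ell$.
Two simple comodules $S,T$ are \emph{linked} if $\Ext^1(S,T)\neq0$ or $\Ext^1(T,S)\ne0$.

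\begin{lemma}\label{lem:finite}
Let $T\in\Irr\Cc$ and $V,V'\in\Cc$.
\begin{enumerate}
\item $T$ is linked to finitely many simple comodules.
\item There are at most $d\ell\dim V\dim V'$ simple $S$ with $T\in\supp(V\ot S\ot V')$.
\item $|\supp V|\le\dim C_V\le d^2\ell\,|\supp V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) They are composition factors of $I(T)$ or of $P(T)$.
(ii) The condition says that $\Hom_\Cc(P(T),V\ot S\ot V')\ne0$. So $S$ is a quotient of the tensor product of a dual of $V$,
$P(T)$ and a dual of $V'$.
(iii) The socle of the comodule $C_V$ is $\bigoplus_{S\in\supp V}S^{\dim S}$, and $C_V$ embeds in its injective hull.
\end{proof}

If $K\supseteq\ku$ is algebraically closed, then $H_K=K\ot H$ satisfies our hypotheses with the same $d$ and $\ell$.
We write $\Cc_K$ for its category of comodules and identify $\Irr\Cc_K=\Irr\Cc$.

\subsection{Admissible comodule algebras}
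We regard $\Hom(V,W)=W\ot V^*$ as a comodule, in such a way that evaluation and composition are colinear.
For an algebra $A$ in $\Cc$, let $\Cc_A$ be the category of right $A$-modules in $\Cc$.
If $Y,Y'\in\Cc_A$ and $V\in\Cc$, then $V\ot Y\in\Cc_A$. The space $\Hom_A(Y,Y')$ of all $A$-linear maps is a subcomodule
of $\Hom(Y,Y')$. It is the internal Hom of \cite{Os}:
\begin{equation}\label{eq:inthom}
\Hom_\Cc\big(V,\Hom_A(Y,Y')\big)\simeq\Hom_{\Cc_A}(V\ot Y,Y').
\end{equation}
Note that $A$ is admissible if and only if it is a semisimple algebra and a simple object of $\Cc_A$.
Part (ii) below is a freeness result of the kind proved by Skryabin \cite{Sk}; boundedness allows a short argument.

\begin{lemma}\label{lem:adm}
Let $A$ be admissible and let $Y,Y'\in\Cc_A$ be simple.
\begin{enumerate}
\item $Y'$ is a quotient of $S\ot Y$ for some $S\in\Irr\Cc$. In particular $\dim Y'\le d\dim A$.
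\item $Y^{\dim A}\simeq A^{\dim Y}$ as $A$-modules.
\item $B=\End_A(Y)$ is admissible and $\dim B=(\dim Y)^2/\dim A$. The functor $-\ot_BY:\Cc_B\to\Cc_A$ is an equivalence,
and $\End_B(Z)\simeq\End_A(Z\ot_BY)$ as comodule algebras, for every $Z\in\Cc_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of the evaluation $\Hom_A(Y,A)\ot Y\to A$ is a nonzero costable ideal, hence it is $A$.
Thus $Y$ is a progenerator of the category of $A$-modules.

(i) It follows that $\Hom_A(Y,Y')\ne0$. Apply \eqref{eq:inthom} to a simple subcomodule $S$ of it.
For the inequality, take $Y=A$.

(ii) Let $p$ be a primitive central idempotent of $A$ and put $f(Z)=\dim Zp/\dim Z$ for $0\neq Z\in\Cc_A$.
By (i), $f$ takes finitely many values on $\Irr\Cc_A$. Let $Z$ be a simple object where it is maximal.
For $S\in\Irr\Cc$, the number $f(S\ot Z)=f(Z)$ is a weighted average of the values of $f$ at the composition factors
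of $S\ot Z$ in $\Cc_A$. So all these values equal $f(Z)$. By (i), $f$ is constant on $\Irr\Cc_A$.
Thus $f(Y)=f(A)$ for every $p$, which is (ii).

(iii) The algebra $B$ is semisimple, and (ii) gives its dimension. The isomorphisms of Morita theory associated with $Y$
are colinear, which gives the equivalence and the last claim. The equivalence sends $B$ to $Y$, so $B$ is simple in $\Cc_B$.
\end{proof}

\subsection{Groups}
Two subgroups of a group are \emph{commensurable} if their intersection has finite index in both.

\begin{theorem}\label{thm:schlichting}\cite{Sch,BL}
Let $F$ be a subgroup of a group $G$. If the indices $[F:F\cap gFg^{-1}]$, $g\in G$, have a finite upper bound,
then $F$ is commensurable with a normal subgroup of $G$. \qed
\end{theorem}

\begin{theorem}\label{thm:gromov}\cite{Gr,Ba}
A finitely generated group $\varGamma$ has $\GK\ku\varGamma<\infty$ if and only if it is nilpotent-by-finite.
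In that case $\GK\ku\varGamma$ is an integer. \qed
\end{theorem}

We also use the \v Svarc--Milnor lemma \cite[IV.B]{dlH}: a group acting on a connected locally finite graph, with finite
stabilizers and finitely many orbits of vertices, is finitely generated and has the same growth as the graph.

\section{The group of a bounded Hopf algebra}\label{sec:group}

\subsection{Splitting a matrix algebra}
Let $\Phi\subseteq\Irr\Cc$ be a finite set containing $\ku$. Let $\Phi^+$ consist of the simple comodules $T$ that satisfy
at least one of these conditions:
\begin{itemize}[leftmargin=*]
\item $T\in\supp(S\ot S')$ for some $S,S'\in\Phi$;
\item $T$ is linked to an element of $\Phi$;
\item $\supp(S\ot T)$ or $\supp(T\ot S)$ meets $\Phi$, for some $S\in\Phi$.
\end{itemize}
Then $\Phi\subseteq\Phi^+$, and $\Phi^+$ is finite by Lemma \ref{lem:finite}.

\begin{lemma}\label{lem:split}
Let $W\in\Irr\Cc$ and $E=\End W$. Assume that $\supp E\cap\Phi^+\subseteq\Phi$.
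Then $E=A\oplus R$ in $\Cc$, with $\supp A\subseteq\Phi$ and $\supp R\cap\Phi^+=\emptyset$. Furthermore:
\begin{enumerate}
\item $A$ is a subalgebra, and the projection $\pi:E\to A$ is an $A$-bimodule map.
\item $A$ is admissible.
\item For $Y\in\Cc_A$, no nonzero $E$-submodule of $Y\ot_AE$ is contained in $Y\ot_AR$.
\end{enumerate}
\end{lemma}

\begin{proof}
The decomposition exists because no element of $\Phi$ is linked to a simple comodule outside $\Phi^+$.

(i) We have $1\in A$ because $\ku\in\Phi$, and $AA\subseteq A$ because $\supp(A\ot A)\subseteq\Phi^+$.
The supports of $A\ot R$ and $R\ot A$ do not meet $\Phi$, so $AR+RA\subseteq R$.

(ii) Given $a\in A$, there is $x\in E$ with $a=axa$, and then $a=a\pi(x)a$. Thus $A$ is von Neumann regular, hence semisimple.
A costable right ideal of $E$ has the form $\Hom(W,W')$ for a subcomodule $W'$ of $W$, so it is $0$ or $E$.
If $J\ne0$ is a costable right ideal of $A$, then $JE=E$. Applying $\pi$ we get $J=A$.

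(iii) Consider the colinear, left $A$-linear map $E\to\Hom_A(E,A)$, $x\mapsto\pi(x\,\cdot)$. Its kernel is a costable
right ideal not containing $1$, so it is $0$. As $A$ is semisimple, both sides have the same dimension and the map is bijective.
Tensoring with $Y$, we see that
\[
Y\ot_AE\to\Hom_A(E,Y),\qquad z\mapsto\big(x\mapsto(\id\ot\pi)(zx)\big),
\]
is bijective. An $E$-submodule contained in $Y\ot_AR$ lies in its kernel.
\end{proof}

\subsection{An extremal comodule}

\begin{theorem}\label{thm:extremal}
There is a finite set $\Phi\subseteq\Irr\Cc$, containing $\ku$, with the following property.
For every finite $\Psi\subseteq\Irr\Cc$ there is an algebra $A$ as in Lemma \ref{lem:split} such that
\begin{equation}\label{eq:small}
\supp\End_A(Y)\subseteq\Phi\qquad\text{and}\qquad\dim\End_A(Y)\le d^2
\end{equation}
for every $S\in\Psi$ and every simple quotient $Y$ of $S\ot A$ in $\Cc_A$.
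\end{theorem}

\begin{proof}
For a finite set $\Phi\ni\ku$ and $W\in\Irr\Cc$, put
\[
\rho_\Phi(W)=\frac{|\End W|_\Phi}{(\dim W)^2},\qquad m(\Phi)=\min_{W\in\Irr\Cc}\rho_\Phi(W).
\]
These are fractions in $(0,1]$ with denominator $\le d^2$, so only finitely many values occur.
Fix $\Phi$ such that $m=m(\Phi)$ is as large as possible.

Given $\Psi$, let $\Theta$ be the union of the sets $\supp(S\ot T)$ with $S\in\Psi$ and $T\in\Phi$.
By Lemma \ref{lem:finite} (ii), there is a finite set $\Phi'\supseteq\Phi^+$ such that
\begin{equation}\label{eq:far}
\supp(S\ot T)\cap\Theta=\emptyset,\qquad \supp(S\ot T\ot S'^*)\cap\Phi=\emptyset
\end{equation}
for all $S,S'\in\Theta$ and all simple $T\notin\Phi'$.
Since $\Phi'\supseteq\Phi$, we have $m(\Phi')\ge m$, and hence $m(\Phi')=m$. Choose $W$ with $\rho_{\Phi'}(W)=m$. Then
\[
m\le\rho_\Phi(W)\le\rho_{\Phi'}(W)=m,
\]
so $E=\End W$ has no composition factor in $\Phi'\setminus\Phi$. Lemma \ref{lem:split} gives $E=A\oplus R$, with
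\[
\dim A=m(\dim W)^2,\qquad\supp R\cap\Phi'=\emptyset .
\]
Let $Y$ be a simple quotient of $S\ot A$, with $S\in\Psi$. Then $\supp Y\subseteq\Theta$.
Put $U=Y\ot_AW\in\Cc$ and $B=\End_A(Y)$. By Lemma \ref{lem:adm} (ii) and (iii),
\begin{equation}\label{eq:dimU}
(\dim U)^2=\frac{(\dim Y)^2(\dim W)^2}{(\dim A)^2}=\frac{\dim B}{m}.
\end{equation}

We claim that the comodule $U$ is simple. In $\Cc_A$ we have
\[
\Hom(W,U)=U\ot W^*=Y\ot_AE=Y\oplus(Y\ot_AR),
\]
and the two summands have disjoint supports by \eqref{eq:far}. Let $U'\ne0$ be a subcomodule of $U$.
Then $\Hom(W,U')$ is a subcomodule of $\Hom(W,U)$, so it is the sum of its intersections with the two summands.
It is also an $E$-submodule, so its intersection with $Y$ is nonzero by Lemma \ref{lem:split} (iii).
As $Y$ is simple, $\Hom(W,U')$ contains $Y$, and hence $YE=\Hom(W,U)$. Thus $U'=U$, as claimed.

Next, there are isomorphisms of comodules
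\[
\End U\simeq\Hom_A\big(Y,\Hom(W,U)\big)\simeq B\oplus\Hom_A(Y,Y\ot_AR).
\]
The last summand is a subquotient of $Y\ot R\ot Y^*$, whose support does not meet $\Phi$ by \eqref{eq:far}.
Since $U$ is simple, the definition of $m$ and \eqref{eq:dimU} give
\[
m\le\rho_\Phi(U)=\frac{|B|_\Phi}{(\dim U)^2}=m\,\frac{|B|_\Phi}{\dim B}.
\]
Therefore $\supp B\subseteq\Phi$. Finally $\dim B=m(\dim U)^2\le d^2$.
\end{proof}

We keep this set $\Phi$ from now on.

\begin{definition}
Let $K\supseteq\ku$ be algebraically closed. An admissible algebra $A$ in $\Cc_K$ is \emph{small} if \eqref{eq:small} holds
for every simple $Y\in(\Cc_K)_A$.
\end{definition}

If $A$ is small, then so is $\End_A(Y)$ for every simple $Y$, by Lemma \ref{lem:adm} (iii).

\subsection{A generic small algebra}
The algebra in Theorem \ref{thm:extremal} depends on $\Psi$, and comodule algebras may move in continuous families.
We deal with this by passing to a generic point. Fix an algebraically closed field $K$ of infinite transcendence degree over $\ku$.
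Every $\tau\in\Aut(K/\ku)$ defines a semilinear tensor autoequivalence $V\mapsto\tau V$ of $\Cc_K$, which fixes the comodules
defined over $\ku$. Two algebras $B,B'$ in $\Cc_K$ are \emph{conjugate} if $B'\simeq\tau B$ for some $\tau$.

\begin{prop}\label{prop:generic}
There is a small algebra $A$ in $\Cc_K$ such that the algebras $\End_A(Y)$, $Y\in\Irr(\Cc_K)_A$, lie in finitely many
conjugacy classes.
\end{prop}

\begin{proof}
A comodule with support in $\Phi$ embeds in a sum of copies of the $I(S)$, $S\in\Phi$. So its coefficients lie in a fixed
finite-dimensional subcoalgebra $C$ of $H$, or in $C_K$ after extension of scalars.
Let $\Xc$ be the disjoint union, over $1\le n\le d^2$, of the $\ku$-varieties of $H$-comodule algebra structures on $\ku^n$
with coefficients in $C$. The isomorphism classes are the orbits of the groups $GL_n$.
By Rosenlicht's theorem \cite{Ro}, an algebraic group action on a variety has a geometric quotient on a dense open stable subset.
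By Noetherian induction, $\Xc$ is a finite disjoint union of stable locally closed subsets with geometric quotients.
Let $\Qc$ be the disjoint union of these quotients. We obtain a surjection $q:\Xc(K)\to\Qc(K)$, piecewise defined over $\ku$,
whose fibers are the isomorphism classes.

For $S\in\Irr\Cc$, consider the condition on a point $A$ of $\Xc$ that $A$ be admissible and that \eqref{eq:small} hold for
every simple quotient $Y$ of $S\ot A$. It involves only quantifiers over elements and subspaces of vector spaces of bounded
dimension, and finitely many structure constants of $H$. By Chevalley's theorem it defines a constructible subset
$\Xc_S\subseteq\Xc$ over $\ku$, which is a union of orbits. Let
\[
\Tc=\bigcap_{S\in\Irr\Cc}q(\Xc_S),
\]
viewed as a set of points, not necessarily closed, of the $\ku$-scheme $\Qc$. By Lemma \ref{lem:adm} (i), $A\in\Xc(K)$ is small
if and only if $q(A)$ lies over a point of $\Tc$. By Theorem \ref{thm:extremal}, any finitely many of the sets $q(\Xc_S)$ have
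a common point. The constructible topology is compact, so $\Tc\ne\emptyset$.

Each $q(\Xc_S)$ meets each irreducible component of the Zariski closure $\overline\Tc$ in a dense constructible subset.
Hence $\Tc$ contains the generic points of these components. Let $t=\dim\overline\Tc$. Then $\Tc$ has finitely many points
whose residue field has transcendence degree $t$ over $\ku$, at least one, and none of larger degree.
Choose $A\in\Xc(K)$ such that $q(A)$ lies over one of them.

Let $Y$ be simple and $B=\End_A(Y)$. Then $B$ is small. By Lemma \ref{lem:adm}, there is $S\in\Irr\Cc$ such that
$A\simeq\End_B(Z)$ for a simple quotient $Z$ of $S\ot B$. If $\tau\in\Aut(K/\ku)$ fixes $q(B)$, then $\tau B\simeq B$.
Hence $\tau A\simeq\End_B(Z')$, where $Z'$ is one of the finitely many simple quotients of $S\ot B$, up to isomorphism.
Thus $q(A)$ has a finite orbit under $\Aut\big(K/\ku(q(B))\big)$, which means that it is algebraic over $\ku(q(B))$.
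It follows that $\ku(q(B))$ has transcendence degree $t$, so $q(B)$ lies over one of the finitely many points above.
Finally, two $K$-points of $\Qc$ over the same point of the scheme are conjugate under $\Aut(K/\ku)$.
\end{proof}

\subsection{A module coalgebra and its symmetries}\label{subsec:Hhat}
Fix $A$ as in Proposition \ref{prop:generic}, and put $\Mc=(\Cc_K)_A$ and $\Omega=\Irr\Mc$.
The forgetful functor from $\Mc$ to $K$-vector spaces is exact and faithful. Hence $\Mc$ is the category of
finite-dimensional comodules over its coalgebra of matrix coefficients $\Hh$ \cite[\S1.10]{EGNO}.
This coalgebra is spanned by symbols $c_{f,z}$, bilinear in $f\in Z^*$ and $z\in Z$, for $Z\in\Mc$, subject to
$c_{f,u(z)}=c_{fu,z}$ for all morphisms $u$ of $\Mc$. It is a left $H_K$-module coalgebra via
\[
c_{\varphi,v}\cdot c_{f,z}=c_{\varphi\ot f,\,v\ot z},\qquad V\in\Cc_K,\ v\in V,\ \varphi\in V^*.
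\]
The $H_K$-module $\Hh$ is free of rank $\dim A$. Indeed, there is an $H_K$-linear map
\[
H_K\ot A^*\to\Hh,\qquad c_{\varphi,v}\ot\alpha\mapsto c_{\varphi\ot\alpha,\,v\ot1}.
\]
It is onto, because $z\in Z$ is the image of $z\ot1$ under the morphism $Z\ot A\to Z$.
It has the left inverse $c_{f,z}\mapsto\big(a\mapsto f(z_{(0)}a)z_{(1)}\big)\in\Hom(A,H_K)$.

\medbreak
Let $G$ be the group of all coalgebra automorphisms of $\Hh$ that are semilinear with respect to some $\tau\in\Aut(K/\ku)$
and commute with the action of $H\subseteq H_K$. If $g\in G$ and $Z\in\Mc$ has the matrix of coefficients $(c_{ij})$,
let $gZ$ be the comodule with matrix $(g\,c_{ij})$. Then $G$ acts on $\Omega$, and
\begin{equation}\label{eq:commute}
g(V\ot Z)\simeq V\ot gZ,\qquad V\in\Cc,\ Z\in\Mc.
\end{equation}

\begin{theorem}\label{thm:orbits}
The group $G$ has finitely many orbits on $\Omega$. It has a normal subgroup $G_0$ that is commensurable with
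the stabilizer $G_Y$ of every $Y\in\Omega$.
\end{theorem}

\begin{proof}
Let $Y,Y'\in\Omega$ and suppose that $B'=\End_A(Y')$ is isomorphic to $\tau B$, where $B=\End_A(Y)$.
By Proposition \ref{prop:generic}, the first claim will follow once we show that $Y'\in GY$. Put
\[
P=\tau\Hom_A(Y,A)\ot_{B'}Y',\qquad \sigma(Z)=\tau Z\ot_{\tau A}P .
\]
Here $P$ is an invertible $(\tau A,A)$-bimodule in $\Cc_K$. So $\sigma$ is a $\tau$-semilinear autoequivalence of $\Mc$,
with $\sigma(Y)\simeq Y'$ and $\sigma(V\ot Z)=V\ot\sigma(Z)$ for $V\in\Cc$.
The object $P=\sigma(A)$ is simple and $\End_A(P)=\tau A$. Hence $\dim P=\dim A$ by Lemma \ref{lem:adm} (iii), and then
$P$ is a free $A$-module of rank one by Lemma \ref{lem:adm} (ii). A basis element $p$ is also a basis of $P$ over
$\End_A(P)=\tau A$. Thus
\[
j_Z:Z\to\sigma(Z),\qquad j_Z(z)=z\ot p,
\]
is a $\tau$-semilinear bijection, natural in $Z$, and $j_{V\ot Z}=\id_V\ot j_Z$ for $V\in\Cc$.
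Therefore $c_{f,z}\mapsto c_{\tau fj_Z^{-1},\,j_Z(z)}$ defines an element $g\in G$ with $gZ\simeq\sigma(Z)$ for all $Z$.
In particular $gY=Y'$.

Now let $Y,Y'\in\Omega$ be arbitrary. By Lemma \ref{lem:adm} (i), $Y'$ is a composition factor of some $S\ot Y$, and
$\dim(S\ot Y)\le d^4$. By \eqref{eq:commute}, $G_Y$ permutes the composition factors of $S\ot Y$. Hence
\[
[G_Y:G_Y\cap G_{Y'}]\le d^4 .
\]
So all the stabilizers are commensurable, and Theorem \ref{thm:schlichting} applies to any one of them.
\end{proof}

\begin{definition}\label{def:Gamma}
We set $\varGamma=G/G_0$.
\end{definition}

The orbits of $G_0$ on $\Omega$ are finite. Their size is bounded, since $G$ permutes them with finitely many orbits.
The group $\varGamma$ acts on $\Omega/G_0$ with finitely many orbits and with finite stabilizers $G_YG_0/G_0$.

\section{Finiteness properties}\label{sec:finiteness}

We keep the notation of \S\ref{subsec:Hhat}.

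\subsection{Gelfand--Kirillov dimension}

\begin{theorem}\label{thm:growth}
If $H$ is affine, then $\varGamma$ is finitely generated and has the same growth as $H$.
\end{theorem}

\begin{proof}
Choose $X\in\Cc$ containing $\ku$ such that $C_X$ generates the algebra $H$. Since $C_X^{\,n}=C_{X^{\ot n}}$, every simple
comodule lies in some $\supp X^{\ot n}$. By Lemma \ref{lem:finite} (iii), the growth of $H$ is that of
$n\mapsto|\supp X^{\ot n}|$.

Let $\Omega_n$ be the set of composition factors of $X^{\ot n}\ot A$ in $\Mc$. Say that $S\in\Irr\Cc$ and $Y\in\Omega$
are \emph{related} if $Y$ is a composition factor of $S\ot A$. Then $\Omega_n$ is the set of the objects related to some
element of $\supp X^{\ot n}$. Each $S$ is related to at least one and at most $d^3$ objects $Y$.
Each $Y$ is related to at most $d^3\ell$ comodules $S$, by Lemma \ref{lem:finite} (ii) applied to any $T\in\supp Y$.
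So $H$ has the same growth as $n\mapsto|\Omega_n|$.

Draw an arrow $Y\to Y'$ in $\Omega$ when $Y'$ is a composition factor of $X\ot Y$. Then $\Omega_n$ is the set of the endpoints
of the oriented paths of length $\le n$ starting at $A$. Finitely many arrows leave each vertex, and any vertex can be reached
from any other by Lemma \ref{lem:adm} (i). By \eqref{eq:commute} and Theorem \ref{thm:orbits}, $G$ acts on this oriented graph
with finitely many orbits of arrows. Hence there is $c$ such that every arrow can be reversed by an oriented path of length
$\le c$. It follows that the underlying graph is connected and locally finite, and that its growth is that of
$n\mapsto|\Omega_n|$.

The projection onto the quotient graph $\Omega/G_0$ has fibers of bounded size, and it maps balls onto balls of the same radius.
So this quotient has the same growth as $H$. Now apply the \v Svarc--Milnor lemma to the action of $\varGamma$ on it.
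\end{proof}

\subsection{Noetherianity}

\begin{theorem}\label{thm:noeth}
If $\varGamma$ is polycyclic-by-finite, then $H$ is Noetherian.
\end{theorem}

\begin{proof}
If $P$ is projective in $\Cc_K$, then $P\ot A$ is projective in $\Mc$. So $\Mc$ has enough projectives.
Let $\Hh_Y\subseteq\Hh$ be the finite-dimensional coalgebra of coefficients of the projective cover of $Y\in\Omega$.
Then $\Hh=\sum_Y\Hh_Y$ and $g\Hh_Y=\Hh_{gY}$. Choose a finite $G_0$-stable subset of $\Omega$ that meets all the $G$-orbits,
and let $M$ be the sum of the corresponding $\Hh_Y$. Then $M$ is a module over the skew group ring $K\rtimes G_0$,
finite-dimensional over $K$, and the $K\rtimes G$-module $\Hh$ is a quotient of the module induced from $M$.

We check that this induced module is Noetherian. There is a chain $G_0\lhd G_1\lhd\dots\lhd G_s=G$ with finite or infinite
cyclic factors. It suffices to see that inducing a Noetherian $K\rtimes G_i$-module $N$ to $K\rtimes G_{i+1}$ gives a
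Noetherian module. For a finite factor, the induced module is a finite direct sum of twists of $N$ over $K\rtimes G_i$.
For an infinite cyclic factor, generated by the class of $t$, it is $\bigoplus_{n\in\Z}t^nN$. Given a submodule $Q$ and
$n\ge0$, the set
\[
Q_n=\Big\{x\in N:\ t^nx\in Q+\textstyle\sum_{0\le j<n}t^jN\Big\}
\]
is a submodule of $N$, and $Q_n\subseteq Q_{n+1}$. As in Hilbert's basis theorem, lifts of generators of finitely many $Q_n$
generate $Q$.

Hence $\Hh$ is a Noetherian $K\rtimes G$-module. This action commutes with that of $H$. So, for every right ideal $J$ of $H$,
the subspace $J\Hh$ is a $K\rtimes G$-submodule. As $\Hh$ is a nonzero free left $H$-module, the map $J\mapsto J\Hh$ preserves
strict inclusions. Thus $H$ is right Noetherian. It is also left Noetherian, because the antipode is bijective.
\end{proof}

Theorem \ref{thm:main} follows from Theorems \ref{thm:growth}, \ref{thm:gromov} and \ref{thm:noeth}, since a finitely generated
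nilpotent-by-finite group is polycyclic-by-finite.

\section{Cosemisimple Hopf algebras}\label{sec:coss}

\subsection{Invertible objects}
When $H$ is cosemisimple, no extension of scalars is needed. The next result holds in any characteristic.

\begin{prop}\label{prop:invertible}
Let $H$ be cosemisimple, with simple comodules of dimension $\le d$. There is an admissible $A$ with $\dim A\le d^2$ such that
$\Dc={}_A\Cc_A$ is a semisimple tensor category whose group of invertible objects has finitely many orbits on $\Irr\Dc$,
for the action by right multiplication.
\end{prop}

\begin{proof}
Let $A\subseteq E$ be as in Lemma \ref{lem:split}, and let $u:M\to M'$ be an epimorphism in ${}_A\Cc_A$.
As ${}_E\Cc_E\simeq\Cc$ is semisimple, $E\ot_Au\ot_AE$ has a section $s$. Then
$x\mapsto(\pi\ot\id\ot\pi)s(1\ot x\ot1)$ is a section of $u$. So ${}_A\Cc_A$ is semisimple.

A comodule $V$ carries, up to isomorphism, only finitely many algebra structures $B$ with ${}_B\Cc_B$ semisimple.
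This is the usual rigidity argument \cite{Ga}. The complex of colinear Hochschild cochains of $B$ computes $\Ext^*(B,B)$
in ${}_B\Cc_B$, so every $2$-cocycle is a coboundary. Hence the $\Aut_\Cc(V)$-orbit of $B$ is open in the variety of colinear
associative multiplications on $V$, and a variety has finitely many open orbits.

There are finitely many comodules of dimension $\le d^2$ with support in $\Phi$. Thus only finitely many algebras $A$ arise in
Theorem \ref{thm:extremal}. One of them works for every $\Psi$; otherwise we could pick for each of them a set $\Psi$ on which
it fails, and take the union. This $A$ is small.

The unit of $\Dc={}_A\Cc_A$ is simple, and $\Dc$ is rigid because its objects are projective over $A$ on both sides.
We have $X^*=\Hom_A(X,A)$ and $X\ot_AX^*\simeq\End_A(X)$.
If $Y\in\Irr\Cc_A$ and $B=\End_A(Y)$, then ${}_B\Cc_B\simeq\Dc$ is semisimple. By \eqref{eq:small}, these algebras $B$ lie in
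finitely many isomorphism classes. If $\End_A(Y')\simeq B$, then $g=\Hom_A(Y,A)\ot_BY'$ is invertible in $\Dc$ and
$Y'\simeq Y\ot_Ag$. Hence there are $Y_1,\dots,Y_s$ such that each simple object of $\Cc_A$ has the form $Y_i\ot_Ag$.
A simple $X\in\Dc$ contains one of these, so it is a quotient of $(A\ot Y_i)\ot_Ag$. Thus $X\ot_Ag^{-1}$ is one of the
finitely many simple summands of $\bigoplus_iA\ot Y_i$.
\end{proof}

\subsection{The adjoint subcategory}
Let $\Dc$ be a semisimple tensor category. Recall that $\Dc_\ad$ is the tensor subcategory generated by the objects
$X\ot X^*$, $X\in\Irr\Dc$. It is the trivial component of a faithful grading of $\Dc$ by a group, the universal grading
\cite[\S\S3.6, 4.14]{EGNO}.

We need the following standard property of traces. In a semisimple spherical category, we denote by $\qd(W)$ the dimension
of $W$, which is nonzero when $W$ is simple, and by $\id\ot\Tr_W$ the right partial trace.

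\begin{lemma}\label{lem:slide}
Let $X,Y$ be objects of a semisimple spherical category, and let $\eta_Z\in\End(X\ot Z)$ be natural in $Z$.
For simple $W,W'$, let $e\in\End(Y\ot W)$ be the projection onto the $W'$-isotypic component, and put
\[
t(W,W')=\qd(W)\,(\id_{X\ot Y}\ot\Tr_W)\big(\eta_{Y\ot W}(\id_X\ot e)\big).
\]
Then $\sum_Wt(W,W')=\qd(W')\,(\id_X\ot\Tr_{W'})(\eta_{W'})\ot\id_Y$.
\end{lemma}

\begin{proof}
Write $e=\sum_\alpha v_\alpha v^\alpha$, where $v_\alpha:W'\to Y\ot W$ and $v^\alpha:Y\ot W\to W'$ satisfy
$v^\alpha v_\beta=\delta_{\alpha\beta}\id$. Let $u_\alpha:W^*\to W'^*\ot Y$ and $u^\alpha:W'^*\ot Y\to W^*$ correspond to
$v_\alpha$ and $v^\alpha$ by duality. Let $c:\mathbf 1\to W'\ot W'^*$ and $c':W'\ot W'^*\to\mathbf 1$ be the maps that define
$\Tr_{W'}$. By naturality of $\eta$ and the zigzag identities,
\[
t(W,W')=\sum_\alpha\qd(W)\,(\id_X\ot c'\ot\id_Y)(\eta_{W'}\ot u_\alpha u^\alpha)(\id_X\ot c\ot\id_Y).
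\]
From $\Tr(u^\alpha u_\beta)=\Tr(v^\alpha v_\beta)$ we get $\qd(W)u^\alpha u_\beta=\delta_{\alpha\beta}\qd(W')\id$.
The $u_\alpha$ form a basis of $\Hom(W^*,W'^*\ot Y)$. Hence $\sum_{W,\alpha}\qd(W)u_\alpha u^\alpha=\qd(W')\id_{W'^*\ot Y}$,
and the claim follows.
\end{proof}

\begin{theorem}\label{thm:adjoint}
Assume that $\operatorname{char}\ku=0$. Let $\Dc$ be a semisimple tensor category whose group of invertible objects has
finitely many orbits on $\Irr\Dc$. Then $\Dc_\ad$ is a fusion category.
\end{theorem}

\begin{proof}
\emph{Step 1. We may assume that $\Dc$ is spherical.} We use the pivotal extension of \cite{ENO}, see also \cite{HH},
and recall why it does not require finiteness. An isomorphism $\phi:X\to X^{**}$ defines a left and a right trace on $\End X$.
Let $\widetilde\Dc$ be the category of the pairs $(X,\phi)$ for which the two traces agree, with the morphisms compatible with
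$\phi$. It is closed under duals. It is also closed under tensor products: on $\End(X\ot Y)$, both traces equal the left trace
over $X$ of the right partial trace over $Y$. A simple $S$ admits exactly two such isomorphisms $\pm\phi_S$, by
\cite[\S4.8]{EGNO}. On $\bigoplus_SS\ot V_S$, with $V_S$ vector spaces, the isomorphism $\bigoplus_S\phi_S\ot T_S$ is allowed
exactly when $T_S=T_S^{-1}$ for all $S$. Thus $\widetilde\Dc$ is a semisimple spherical category, with two simple objects over
each simple object of $\Dc$. The hypothesis passes from $\Dc$ to $\widetilde\Dc$, and the conclusion passes back.

\medbreak
\emph{Step 2. A lattice of invertible objects.} Put $\Nc=\Dc_\ad$, and let $\Sigma$ be the set of the simple summands of the
objects $X\ot X^*$, $X\in\Irr\Dc$. By hypothesis $\Sigma$ is finite. It is stable under duals and under conjugation by
invertible objects. Hence every simple object of $\Nc$ has finitely many conjugates.

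Let $\Lambda$ be the group of invertible objects of $\Nc$. If $W,W'\in\Irr\Nc$ and $W'\simeq W\ot g$ with $g$ invertible,
then $g$ is a summand of $W^*\ot W'$. So $\Lambda$ acts on $\Irr\Nc$ on the right with finitely many orbits and finite
stabilizers. This action preserves the connected, locally finite graph of left multiplication by $\Sigma$, so $\Lambda$ is
finitely generated. Its conjugacy classes are finite, so it has a central free abelian subgroup $\Lambda_1$ of finite index.
Choose representatives of the finitely many $\Lambda_1$-orbits in $\Irr\Nc$. Let $\Lambda_0$ be the subgroup of those
$g\in\Lambda_1$ that fix each representative under conjugation and have $\qd(g)=1$. It has finite index, since $\qd(g)^2=1$
for every invertible $g$. Then $\Lambda_0$ acts freely on $\Irr\Nc$, the set of orbits $O$ is finite, and
\[
g\ot W\simeq W\ot g,\qquad g\in\Lambda_0,\ W\in\Irr\Nc .
\]
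It remains to prove that $\Lambda_0$ is trivial.

\medbreak
\emph{Step 3. The scalar $D=\sum_{W\in O}\qd(W)^2$ is not zero.} Left multiplication by $Y\in\Irr\Nc$ induces an integer
matrix $N_Y$ on $\Z O$, whose transpose is $N_{Y^*}$. The vector $(\qd(W))_{W\in O}$ is an eigenvector of $N_YN_Y^{t}$ with
eigenvalue $\qd(Y)^2$. So $\qd(Y)^2$ is an algebraic number whose complex conjugates are all real and $\ge0$.
As $\qd(\mathbf 1)=1$, we get $D\ne0$.

\medbreak
\emph{Step 4. Averaging.} Let $\lambda:\Lambda_0\to\Z$ be any homomorphism. Choose $h:\Irr\Nc\to\Z$ such that
$h(W\ot g)=h(W)+\lambda(g)$ for $g\in\Lambda_0$, and regard $h$ as a natural endomorphism $(h_Z)_{Z\in\Nc}$ of the identity
functor. For $X\in\Nc$, put
\[
\eta^X_Z=h_{X\ot Z}-\id_X\ot h_Z,\qquad f_X=\frac1D\sum_{W\in O}\qd(W)\,(\id_X\ot\Tr_W)(\eta^X_W).
\]
The summands depend only on the orbit of $W$, because $\eta^X_{Z\ot g}=\eta^X_Z\ot\id_g$ for $g\in\Lambda_0$.
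The family $(f_X)$ is natural in $X$, so it is given by a function $f:\Irr\Nc\to\ku$. For $X,Y\in\Nc$ we have
\[
\eta^{X\ot Y}_W=\eta^X_{Y\ot W}+\id_X\ot\eta^Y_W .
\]
With the notation of Lemma \ref{lem:slide} for $\eta=\eta^X$, this gives
\[
f_{X\ot Y}-\id_X\ot f_Y=\frac1D\sum_{W\in O}\ \sum_{W'\in\Irr\Nc}t(W,W').
\]
Now $t(W\ot g,W'\ot g)=t(W,W')$ for $g\in\Lambda_0$. So the right side is a finite sum over the $\Lambda_0$-orbits of pairs
$(W,W')$, and it can be computed with $W'\in O$ and $W\in\Irr\Nc$. By Lemma \ref{lem:slide} it equals $f_X\ot\id_Y$. Thus
\begin{equation}\label{eq:additive}
f(Z)=f(X)+f(Y)\qquad\text{for $X,Y,Z\in\Irr\Nc$ with $Z\subseteq X\ot Y$.}
\end{equation}
Moreover $f(g)=\lambda(g)$ for $g\in\Lambda_0$, since $\eta^g_W=\lambda(g)\id$ by Step 2.

Let $S\in\Sigma$, say $S\subseteq X\ot X^*$ with $X\in\Irr\Dc$. The corresponding morphism $S\ot X\to X$ is onto.
Iterating, $\Hom(S^{\ot n},X\ot X^*)\ne0$ for all $n$. By \eqref{eq:additive}, all the multiples $nf(S)$ lie in the finite set
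$f(\Sigma)$, so $f(S)=0$. As $\Sigma$ generates $\Nc$, we conclude that $f=0$, and hence $\lambda=0$.
Since $\lambda$ was arbitrary, the free abelian group $\Lambda_0$ is trivial.
\end{proof}

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem \ref{thm:coss}]
(a) $\Rightarrow$ (b). Take $A$ as in Proposition \ref{prop:invertible} and the universal grading of $\Dc$,
and apply Theorem \ref{thm:adjoint}.

\medbreak
(b) $\Rightarrow$ (a). Let $X\in\Irr\Dc$. Then $\End_A(X)\simeq X\ot_AX^*$ lies in $\Dc_e$, and $U\in\Irr\Dc_e$ occurs in it
with multiplicity $\dim\Hom_\Dc(U\ot_AX,X)\le\dim U$. So $\dim\End_A(X)$ is bounded independently of $X$.
As $A$ is semisimple, $\dim X\le\dim A\cdot\dim\End_A(X)$ is bounded too. A simple comodule $S$ embeds in $A\ot S\ot A$,
hence in some simple $X\in\Dc$.

\medbreak
\emph{The uniform bound.} Let $A$ be admissible, with $\dim A\le d^2$ and $\Dc={}_A\Cc_A$ semisimple.
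A simple $X\in\Dc$ is a quotient of some $A\ot S\ot A$, so $\dim X/\dim A\le d^3$. By Lemma \ref{lem:adm} (ii), the function
$X\mapsto\dim X/\dim A$ is multiplicative. Being positive, it is the Frobenius--Perron dimension on any fusion subcategory.
It is therefore enough to bound $|\Irr\Dc_\ad|$ in terms of $d$, for a suitable $A$.

Suppose that this is impossible for some $d$. Then for each $n\in\N$ there is a cosemisimple Hopf algebra $H_n$, over an
algebraically closed field $\ku_n$ of characteristic $0$, with simple comodules of dimension $\le d$, such that
$|\Irr\Dc_\ad|>n$ for every $A$ as above. Let $\mathcal U$ be a nonprincipal ultrafilter on $\N$.
Let $H_\infty\subseteq\prod_{\mathcal U}H_n$ be the sum of all the ultraproducts of simple subcoalgebras.
A product of two simple subcoalgebras of $H_n$ is a sum of at most $d^2$ simple subcoalgebras. Hence $H_\infty$ is a
cosemisimple Hopf algebra over $\prod_{\mathcal U}\ku_n$. Its finite-dimensional comodules are the ultraproducts of comodules
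of bounded dimension, and the simple ones have dimension $\le d$.

Apply (a) $\Rightarrow$ (b) to $H_\infty$. We get an algebra $A=\prod_{\mathcal U}A_n$ with $\dim A\le d^2$, such that the
adjoint subcategory of its category of bimodules has finitely many simple objects $U^j=\prod_{\mathcal U}U^j_n$, $1\le j\le s$.
By \L o\'s's theorem, the following hold for $\mathcal U$-almost all $n$:
\begin{itemize}[leftmargin=*]
\item $A_n$ is admissible and its multiplication has a colinear bimodule section, so that its category of bimodules is semisimple;
\item the $U^j_n$ are simple, and their direct sums are closed under tensor products and duals.
\end{itemize}
For such $n\ge s$, the choice of $H_n$ provides a simple bimodule $X_n$ such that $X_n\ot_{A_n}X_n^*$ is not a direct sum of
copies of the $U^j_n$. As $\dim X_n\le d^5$, the ultraproduct $X$ of the $X_n$ is a simple $A$-bimodule. Again by \L o\'s's
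theorem, $X\ot_AX^*$ is not a direct sum of copies of the $U^j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:IP}]
Apply Theorem \ref{thm:coss} to $H=L^*$. The Frobenius--Perron dimension is a Morita invariant, and it is the same for all the
components of a faithful grading \cite{ENO}. So $\dim L\le|\varGamma|\,r(d)$. There are finitely many fusion rings of
Frobenius--Perron dimension $\le r(d)$, and each has finitely many categorifications by Ocneanu rigidity \cite{ENO}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Extensions and bosonizations}
The Hopf algebras $\mathcal H(\varGamma)$ of \cite[Section 4]{ANT} are direct sums of subcoalgebras of the same finite dimension,
so they are bounded.

Let $R$ be a finite-dimensional Hopf algebra in the category of Yetter--Drinfeld modules over a group $\Lambda$.
Then $R\#\ku\Lambda$ is the direct sum of the left coideals $R\#g$, $g\in\Lambda$. Applying the antipode, we see that it is bounded.
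Such a Hopf algebra need not have a nontrivial grading by subcoalgebras. For instance, in characteristic $\neq2$, the algebra
generated by $g^{\pm1}$ and $x$ with
\[
x^2=0,\qquad gx=-xg,\qquad\Delta(g)=g\ot g,\qquad\Delta(x)=x\ot1+g\ot x,
\]
is infinite-dimensional and indecomposable as a coalgebra.

Boundedness passes to Hopf subalgebras, tensor products and cocycle deformations.
Theorem \ref{thm:main} applies to all the affine Hopf algebras obtained in these ways.

\subsection{Groups}\label{subsec:groups}
Let $\operatorname{char}\ku=0$. The Morita equivalence in Theorem \ref{thm:coss} cannot be omitted.
If $H$ is the algebra of functions on the orthogonal group $O(2)$, then $d=2$ but $\Cc_\ad$ has infinitely many simple objects.
Taking for $A$ the functions on $O(2)/SO(2)$, the category ${}_A\Cc_A$ is that of vector spaces graded by the infinite
dihedral group.

Now let $F$ be a finite group with character degrees $\le d$, and let $A$ and $\Dc$ be given by Theorem \ref{thm:coss}
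for $\Cc=\rep F$. The group $F$ permutes transitively the simple factors of $A$. The stabilizer $F_1$ of one of them has
index $\le\dim A\le d^2$. The objects of $\Dc$ on which the left and right actions of the center of $A$ agree form a tensor
subcategory equivalent to $\rep F_1$. Its adjoint subcategory $\rep(F_1/Z(F_1))$ lies in $\Dc_e$.
So the abelian subgroup $Z(F_1)$ has index $\le d^2r(d)$ in $F$. This is the theorem of Isaacs and Passman.

\subsection{Questions}
The proof of Theorem \ref{thm:adjoint} uses both semisimplicity and characteristic $0$.

\begin{question}
Does Theorem \ref{thm:coss} hold in positive characteristic?
\end{question}

\begin{question}
Let $H$ be a direct sum of subcoalgebras of bounded dimension. Is $\Cc$ Morita equivalent, possibly after extending scalars,
to a group-graded extension of a finite tensor category?
\end{question}

\end{document}
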